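# Bousfield's splitting conjecture for the unstable Adams $E_2$-terms of $SO$ and $U$ is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filter the mod 2 cohomology of $\mathbb RP^\infty$, or of $\Sigma\mathbb CP^\infty$, by the number of ones in the binary expansion of the degree. Bousfield conjectured that its unstable Ext groups are the direct sum of those of the layers. These Ext groups are the $E_2$-terms of the unstable Adams spectral sequences of the infinite orthogonal and unitary groups. We disprove the conjecture in both cases: it fails in infinitely many bidegrees on the line $t=3s+105$. The proof uses no machine computation.

## 1. Introduction

Let $A$ be the mod 2 Steenrod algebra and $\mathcal U$ the category of unstable $A$-modules. Write $\operatorname{Ext}^{s,t}_{\mathcal U}(M)=\operatorname{Ext}^s_{\mathcal U}(M,\Sigma^t\mathbb F_2)$. Throughout, $P$ is any one of
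$$\widetilde H^*(\mathbb RP^\infty),\qquad \widetilde H^*(\Sigma\mathbb CP^\infty_+),\qquad \widetilde H^*(\Sigma\mathbb CP^\infty).$$
Then $\operatorname{Ext}_{\mathcal U}(P)$ is the $E_2$-term of the unstable Adams spectral sequence of $SO$, $U$ or $SU$ respectively [MP, BC].

The first module has basis $u^m$, $m\ge1$, with $Sq^iu^m=\binom miu^{m+i}$. The second is its quotient by the even powers of $u$. The third is the summand of the second that omits $u$. Let $P_n\subset P$ be the submodule spanned by those $u^m$ for which $m$ has at most $n$ ones in its binary expansion.

**Conjecture** (Bousfield; see Bousfield–Davis [BD] and Lesh [L]). For all $s$ and $t$,
$$\operatorname{Ext}^{s,t}_{\mathcal U}(P)\;\cong\;\bigoplus_n\operatorname{Ext}^{s,t}_{\mathcal U}(P_n/P_{n-1}).\tag{1}$$

### Previous results

Bousfield and Davis [BD] state the conjecture for both projective spaces. They also construct closely related algebraic spectral sequences, conjectured to agree with the unstable Adams spectral sequences of $SO$ and $U$. Lesh [L] develops a related conjecture of Mahowald and realizes its chain complex topologically. She also refutes a more general splitting conjecture of [BD], leaving (1) open.

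For $\mathbb RP^\infty$, Davis [D] identified the layers as cyclic $A$-modules. Pengelley and Williams [PW, Appendix I] gave a minimal unstable presentation of $P$, with generators $u^{2^k-1}$ and relations
$$Sq^{2^i}u^{2^k-1}=Sq^{2^{k-1}}Sq^{2^i}u^{2^{k-1}-1}\qquad(i\le k-2).\tag{2}$$
Replacing the right sides by zero gives minimal presentations of the layers. Thus (1) holds for $\mathbb RP^\infty$ when $s\le1$. To my knowledge, the full conjecture has remained open in both the real and complex cases.

### The new result

Let $x$ denote the nonzero map to $\Sigma^{63}\mathbb F_2$ from any of $P$, $P/P_5$ and $P_6/P_5$.

**Theorem.** *For every integer $m\ge80$ there are $s\in\{4m-1,\,4m,\,4m+1,\,4m+2\}$ and a class*
$$b\in\operatorname{Ext}^{s,t}_{\mathcal U}(\Sigma^{63}\mathbb F_2),\qquad t=3s+105,$$
*such that $b\circ x$ is nonzero in $\operatorname{Ext}^{s,t}_{\mathcal U}(P_6/P_5)$ and zero in $\operatorname{Ext}^{s,t}_{\mathcal U}(P)$. In this bidegree,*
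$$\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P)\;<\;\sum_n\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P_n/P_{n-1}).$$

So (1) fails even as an abstract isomorphism of vector spaces, for each of $SO$, $U$ and $SU$. In particular, no spectral sequence whose $E_2$-term is the right side of (1) can agree with the unstable Adams spectral sequence from $E_2$ on. The theorem gives a failure with $t-s\le749$; we do not claim that it is the first.

### Method

As in [PW], $P$ consists of sparse cyclic layers, joined by the relations (2). One of these relations,
$$Sq^{16}u^{63}=Sq^{32}Sq^{16}u^{31},$$
joins the two layers of a six-dimensional quotient of $P$. Sections 3–5 show, by a leading-term calculation on this module, that the relation kills a stable $v_1$-periodic class. The sparseness of $P_6/P_5$ shows that the same class is nonzero on that layer. Sections 6 and 7 make the relation unstable, using a periodicity operator that exists on $S^7$.

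For trivial coefficients, the polynomial algebra of Section 3 is familiar from localized Ext calculations of Eisen [E] and Davis–Mahowald [DM]. The differential of Section 4 is then the one in Mahowald's conjectural description of the $v_1$-periodic Ext of the Moore spectrum [M]; see Panchev [Pan]. We do not assume that description. Restriction to invariants in the cohomology of an elementary subalgebra is the method of Palmieri [Pal].

## 2. Conventions and standard facts

We work in the derived categories $D(A)$ and $D^b(\mathcal U)$. Both have a tensor product. The forgetful functor $D^b(\mathcal U)\to D(A)$, called *stabilization*, preserves it. Put
$$\operatorname{Ext}_A^{s,t}(M,X)=\operatorname{Hom}_{D(A)}(M,\Sigma^tX[s]),\qquad H^{s,t}(X)=\operatorname{Ext}_A^{s,t}(\mathbb F_2,X).$$
For finite $M$ we have $\operatorname{Ext}_A(M,X)=H(X\otimes M^*)$. An element of $X$ in cohomological degree $-d$ is said to have *internal degree* $d$.

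The **offset** of a bidegree $(s,t)$ is $\epsilon=t-3s$. We write
$$H^s_\epsilon(X)=H^{s,3s+\epsilon}(X).$$
Multiplication by $h_1$ raises $s$ by one and lowers the offset by one.

We use three standard facts.

**(F1)** In $H(\mathbb F_2)$ we have $h_0h_1=0$, $h_1^3=h_0^2h_2$ and $h_1^4=0$. Also $H^{s,t}(\mathbb F_2)=0$ for $t<s$, and $H^{s,s}(\mathbb F_2)=\langle h_0^s\rangle$.

**(F2)** There is a class $\varpi\in\operatorname{Ext}^{4,12}_{A(2)}(\mathbb F_2,\mathbb F_2)$ that restricts to $v_1^4\neq0$ on the exterior algebra generated by the Milnor primitive $Q_1$ [Ad]. The first positive degree in which $A/\!/A(2)$ is nonzero is $8$.

**(F3)** Give $\lambda_i$ bidegree $(1,i+1)$ in the lambda algebra $\Lambda$. Let $\Lambda(n)$ be spanned by $1$ and the admissible monomials $\lambda_{i_1}\cdots\lambda_{i_s}$ with $i_1<n$; admissible means $i_{r+1}\le2i_r$. Then
$$\operatorname{Ext}^s_{\mathcal U}(\Sigma^n\mathbb F_2,\Sigma^{n+t}\mathbb F_2)$$
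is the homology of $\Lambda(n)$ in bidegree $(s,t)$, and stabilization is induced by $\Lambda(n)\subset\Lambda$ [B+, BC].

Since $\Lambda(n)=\Lambda$ in internal degrees $t\le n$, the five lemma gives the following.

**Lemma 2.1.** *Let $K,K'$ be bounded complexes of finite unstable modules, with $K'$ in cohomological module degrees at most $d$. For $n\ge d$ and all $s$, stabilization is an isomorphism*
$$\operatorname{Hom}_{D^b(\mathcal U)}(\Sigma^nK,\Sigma^nK'[s])\cong\operatorname{Hom}_{D(A)}(K,K'[s]).$$

By Milnor [Mi], finite $A$-modules are the finite graded representations of the group scheme $G$ of additive power series
$$g(u)=u+g_1u^2+g_2u^4+\cdots$$
under composition. Its coordinate ring is $\mathbb F_2[\xi_1,\xi_2,\dots]$, where $\xi_i(g)=g_i$, and $H(X)=H^*(G;X)$. On any representation, both $g$ and $g^{-1}$ act as
$$1+\sum_{i\ge1}g_iQ_{i-1}+(\text{terms of degree}\ge2\text{ in the }g_i).\tag{3}$$
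The threefold double $\Phi^3M$ is obtained from $M$ by multiplying degrees by $8$ and replacing each $g_i$ by $g_i^8$.

Let $G$ act on $\mathbb F_2[y]$ by $y\mapsto y+g_1$, where $y$ has internal degree $1$. Put
$$C=\langle1,y\rangle,\qquad C'=\langle1,y^2\rangle,\qquad Y=\langle1,y,y^2,y^3\rangle\cong C\otimes C'.$$
The extension
$$0\to\mathbb F_2\xrightarrow{\,i\,}C\xrightarrow{\,q\,}\Sigma^{-1}\mathbb F_2\to0$$
represents $h_0$, and $C'$ similarly represents $h_1$.

**Lemma 2.2.** *In $D(A)$ we have $h_0^2\otimes1_C=0$ and $h_1^3\otimes1_C=0$.*

*Proof.* The map $h_0\otimes1_C$ vanishes after precomposition with $i$, so it factors through $q$. It also vanishes after postcomposition with $q$. Hence its square is zero. Now use $h_1^3=h_0^2h_2$. ∎

## 3. Cohomology with coefficients in $Y$

In Sections 3 and 4, $N=(\Phi^3M)^*$ for a finite unstable module $M$. This includes $N=\mathbb F_2$. The offset of an element of $N$ is its internal degree, which is nonnegative.

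Let $E\subset G$ be the subgroup of series $u+e(u)$, where
$$e(u)=\sum_{n\ge2}e_nu^{2^n},\qquad e_n^4=0.$$
The group law of $E$ is addition of the series $e$. Conjugation by $g$ sends $e$ to $(e+g_1e^2)\circ g^{-1}$, so $E$ is normal. The quotient $\bar G=G/E$ has coordinate ring
$$\mathbb F_2[\bar G]=\mathbb F_2[\xi_1,\xi_2^4,\xi_3^4,\dots].$$
The group $E$ acts trivially on $Y$ and on $N$.

As a coalgebra, $\mathbb F_2[E]$ is exterior on the primitives $\xi_n$ and $\xi_n^2$ for $n\ge2$. Hence
$$H^*(E)=\mathbb F_2[v_1,v_2,\dots,z_1,z_2,\dots],\qquad v_i=[\xi_{i+1}],\quad z_i=[\xi_{i+1}^2].$$
The offset of $v_i$ is $2^{i+1}-4$, and that of $z_i$ is $2^{i+2}-5$. So $v_1$ has offset $0$, and every other generator has offset at least $3$.

Put $w=u^4$ and
$$\varphi(w)=\sum_{i\ge1}v_iw^{2^{i-1}},\qquad\psi(w)=\sum_{i\ge1}z_iw^{2^i},\qquad\hat g(w)=w+\sum_{i\ge1}g_i^4w^{2^i}.$$
These series correspond to $e(u)$, $e(u)^2$ and $g(u)^4$. By the conjugation formula, $\bar G$ acts on $\operatorname{Spec}H^*(E)$ by
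$$g\cdot(\varphi,\psi)=\bigl((\varphi+g_1\psi)\circ\hat g^{-1},\ \psi\circ\hat g^{-1}\bigr).\tag{4}$$
In particular $v_1$ is invariant. Define
$$\mathcal O=H^*(E)[v_1^{-1}],\qquad a_i=z_i/v_1,\qquad R=\mathbb F_2[a_1,a_2,\dots],$$
$$S=\mathcal O/(v_2,v_3,\dots)=R[v_1^{\pm1}].$$
The $a_i$ have homological degree $0$ and offsets $3,11,27,59,123,\dots$. The scheme $\operatorname{Spec}S$ is the slice $\varphi=v_1w$.

We regard an element of $\mathcal O\otimes Y\otimes N$ as an $N$-valued function $f(p,y)$, where $p\in\operatorname{Spec}\mathcal O$, of degree at most $3$ in $y$. It is invariant exactly when
$$f(g\cdot p,\ y+g_1)=g\cdot f(p,y).\tag{5}$$

**Lemma 3.1.** *The higher $\bar G$-cohomology of $\mathcal O\otimes Y\otimes N$ vanishes. Restriction to the slice and to $y=0$ is an isomorphism*
$$(\mathcal O\otimes Y\otimes N)^{\bar G}\cong S\otimes N.$$

*Proof.* Define
$$\Theta:\mathcal O\otimes Y\to\mathbb F_2[\bar G]\otimes S,\qquad\Theta(f)(g,p)=f(g\cdot p,\ g_1).$$
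This is equivariant for left translation on $\mathbb F_2[\bar G]$. Filter both sides by powers of the ideal $(z_1,z_2,\dots)$. The filtrations are finite in each bidegree. Passing to the associated graded map removes the term $g_1\psi$ from (4), leaving the substitution
$$\varphi\mapsto v_1\hat g^{-1},\qquad\psi\mapsto\psi\circ\hat g^{-1},\qquad y\mapsto\xi_1.$$
The first two formulas give an isomorphism $\mathcal O\cong\mathbb F_2[\xi_1^4,\xi_2^4,\dots]\otimes S$. Indeed, one recovers $\hat g$ as the compositional inverse of $\varphi/v_1$, and then recovers the point of the slice by composing with $\hat g$.

The elements $1,\xi_1,\xi_1^2,\xi_1^3$ form a basis of $\mathbb F_2[\bar G]$ over $\mathbb F_2[\xi_1^4,\xi_2^4,\dots]$. Thus $\Theta$ is an isomorphism. It follows that $\mathcal O\otimes Y\otimes N$ is cofree, and that evaluation at $g=1$ identifies its invariants with $S\otimes N$. ∎

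**Proposition 3.2.**

1. *$H^s_\epsilon(Y\otimes N)=0$ for $\epsilon<0$.*
2. *For $s\ge\epsilon+2$, restriction to $E$ followed by the isomorphism of Lemma 3.1 gives*
$$H^s_\epsilon(Y\otimes N)\cong v_1^s\,(R\otimes N)_\epsilon.$$

*Proof.* We first show that if $W$ is a $\bar G$-representation of finite type in internal degrees at least $d$, then
$$H^{p,t}(\bar G;Y\otimes W)=0\qquad\text{for }t<4p+d.\tag{6}$$
By filtering $W$, it suffices to treat $W=\mathbb F_2$. Consider the normal subgroup of $\bar G$ on which all $\xi_i^4$ vanish. Its coordinate ring is $\mathbb F_2[\xi_1]/(\xi_1^4)$, and $Y$ is its regular representation. So $H^*(\bar G;Y)$ is the cohomology of the Hopf algebra $\mathbb F_2[\xi_1^4,\xi_2^4,\dots]$. Its reduced cobar complex vanishes for $t<4p$, which proves (6).

Now use the Cartan–Eilenberg spectral sequence
$$E_2^{p,r}=H^p(\bar G;H^r(E)\otimes Y\otimes N)\Longrightarrow H^{p+r}(Y\otimes N).$$
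Since $H^r(E)$ lies in internal degrees at least $3r$, (6) proves part 1.

Let $\mathcal O^r$ be the part of $\mathcal O$ of homological degree $r\ge0$, and put $K^r=\mathcal O^r/H^r(E)$. A monomial in $K^r$ has a negative exponent of $v_1$, hence at least $r+1$ other factors. So $K^r$ lies in internal degrees at least $3r+3(r+1)=6r+3$.

For $p>0$, Lemma 3.1 shows that $E_2^{p,r}$ is a quotient of $H^{p-1}(\bar G;K^r\otimes Y\otimes N)$. By (6) it vanishes for $t<4p+6r-1$. Moreover,
$$E_2^{0,r}=(\mathcal O^r\otimes Y\otimes N)^{\bar G}\qquad\text{for }t<6r+3.$$

If $s\ge\epsilon+2$, then $t=3s+\epsilon\le4s-2$. In this internal degree, every $E_2^{p,r}$ with $p>0$ and $p+r\ge s$ vanishes. The edge map to $E_2^{0,s}$ is therefore an isomorphism, and part 2 follows. ∎

## 4. The $h_1$-Bockstein

The sequence $0\to C\to Y\to\Sigma^{-2}C\to0$ gives the long exact sequence
$$H^{s-1}_{\epsilon+1}(C\otimes N)\xrightarrow{h_1}H^s_\epsilon(C\otimes N)\xrightarrow{\,j\,}H^s_\epsilon(Y\otimes N)\xrightarrow{\,\kappa\,}H^s_{\epsilon-2}(C\otimes N)\xrightarrow{h_1}\cdots.\tag{7}$$
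The Bockstein $d=j\kappa$ is induced by the self-map
$$f_0+f_1y+f_2y^2+f_3y^3\longmapsto f_2+f_3y$$
of $Y$. By Lemma 3.1, this self-map induces a $v_1$-linear differential on $S\otimes N$. It therefore gives a differential $d$ on $R\otimes N$ that lowers offset by $2$. In the range of Proposition 3.2, this differential is the Bockstein.

Let $\partial$ be the derivation of $R$ with
$$\partial a_1=0,\qquad\partial a_i=a_{i-1}^2\quad(i\ge2).$$
Let $Q_i$ act on $N$ through the identification of its underlying vector space with $M^*$. Define
$$D=a_1\partial\otimes1+\sum_{i\ge1}a_i^2\otimes Q_{i-1}.\tag{8}$$
This is a differential that raises polynomial degree in the $a_i$ by exactly $2$.

**Proposition 4.1.** *The difference $d-D$ raises polynomial degree by more than $2$.*

*Proof.* Let $f_0\in R\otimes N$ be homogeneous of polynomial degree $m$, and let $f$ be the corresponding invariant. Write its restriction to the slice as $\sum_{l=0}^3f_ly^l$. Then $df_0=f_2$.

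Work over the ring
$$\Gamma=S[y]/(y^4+a_1y),$$
which is free over $S$ on $1,y,y^2,y^3$. Define $g\in\bar G(\Gamma)$ by
$$g_1=y,\qquad g_i^4=ya_i\quad(i\ge1).$$
These conditions are consistent for $i=1$. Put $F(w)=\psi(w)/v_1=\sum a_iw^{2^i}$ and $T=yF$. Then $\hat g=\mathrm{id}+T$, and (4) gives
$$g\cdot(v_1w,\psi)=(v_1w,\ \psi\circ\hat g^{-1}).$$
This point again lies on the slice. So (5) gives the identity
$$\sum_{l=0}^3f_ly^l=g^{-1}\cdot f_0(a_1',a_2',\dots)\quad\text{in }\Gamma\otimes N,\tag{9}$$
where $\sum a_i'w^{2^i}=F\circ\hat g^{-1}$.

Give $y$ weight $1$, each $a_i$ weight $3$, and $v_1$ and $N$ weight $0$. The defining relation of $\Gamma$ is homogeneous for this weight. We have
$$F\circ\hat g^{-1}=F+F\circ T+F\circ T\circ T+\cdots,\qquad F\circ T=\sum_{i\ge1}a_iy^{2^i}F^{2^i}.$$
The coefficients of the $i$-th summand of $F\circ T$ have weight $3+2^{i+2}$. Those of $F\circ T\circ T$ and the later terms have weight at least $27$. Hence
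$$a_i'=a_i+y^2a_1\partial a_i+(\text{terms of weight}\ge19).$$

The action on $N$ involves only the elements $g_i^8=y^2a_i^2$, which have weight $8$. By (3), $g^{-1}$ acts on $N$ as
$$1+y^2\sum_ia_i^2Q_{i-1}+(\text{terms of weight}\ge16).$$
So the right side of (9) equals
$$f_0+y^2Df_0+(\text{terms of weight}\ge3m+16).$$
The coefficient of $y^2$ in the remainder has weight at least $3m+14$, and therefore polynomial degree at least $m+5$. ∎

Write $\mathcal H_\epsilon(N)$ for the homology of $(R\otimes N,D)$ in offset $\epsilon$. Filter $R\otimes N$ by polynomial degree plus offset. This quantity is preserved by $D$ and raised by $d-D$, and each offset is finite-dimensional. We obtain a convergent spectral sequence from $\mathcal H_*(N)$ to the $d$-homology, all of whose differentials lower offset by $2$.

**Corollary 4.2.** *If $\mathcal H_\epsilon(N)=0$, then $d$ is exact in offset $\epsilon$. If $\mathcal H_\epsilon(N)\ne0$ and $\mathcal H_{\epsilon\pm2}(N)=0$, then $d$ is not exact in offset $\epsilon$.*

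By Proposition 3.2, these statements apply to the Bockstein on $H^s_\epsilon(Y\otimes N)$ whenever $s\ge\epsilon+4$.

**Lemma 4.3.**

1. *If $\mathcal H_\epsilon(N)=0$ and $s\ge\epsilon+4$, then $h_1H^s_\epsilon(C\otimes N)=h_1^2H^{s-1}_{\epsilon+1}(C\otimes N)$.*
2. *If $\mathcal H_\epsilon(N)=\mathcal H_{\epsilon+1}(N)=0$ and $s\ge\epsilon+6$, then $h_1H^s_\epsilon(C\otimes N)=0$.*

*Proof.* Let $r\in H^s_\epsilon(C\otimes N)$. The class $jr$ is a $d$-cycle, so $jr=j\kappa z$ for some $z$. By (7), $r=\kappa z+h_1r'$ for some $r'$. Thus $h_1r=h_1^2r'$, which proves part 1. For part 2, apply part 1 twice and use Lemma 2.2. ∎

## 5. A stable relation

### Trivial coefficients

**Lemma 5.1.** *For $\epsilon\le77$, the group $\mathcal H_\epsilon(\mathbb F_2)$ is one-dimensional in the offsets below and zero otherwise.*

| $\epsilon$ | 0 | 3 | 6 | 22 | 33 | 44 | 54 | 55 | 65 | 66 | 76 | 77 |
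|---|---|---|---|---|---|---|---|---|---|---|---|---|
| class | $1$ | $a_1$ | $a_1^2$ | $a_2^2$ | $a_2^3$ | $a_2^4$ | $a_3^2$ | $a_2^5$ | $a_2a_3^2$ | $a_2^6$ | $a_2^2a_3^2$ | $a_2^7$ |

*For $\epsilon>6$, a class is determined by the reduction modulo $a_1$ of a representing cycle, and the table lists this reduction.*

*Proof.* As a complex,
$$(R,\partial)=\langle1,a_1\rangle\otimes\bigotimes_{i\ge1}\bigl(\mathbb F_2[a_i^2]\otimes\langle1,a_{i+1}\rangle\bigr).$$
Each parenthesized factor has homology $\mathbb F_2$. So $\ker\partial=\langle1,a_1\rangle\oplus B$, where $B=\partial R$. Since $D=a_1\partial$,
$$\mathcal H_*(\mathbb F_2)=\langle1,a_1\rangle\oplus B/a_1B.$$

Reduction modulo $a_1$ maps $B$ onto the space $\bar B$ of $\partial$-boundaries in $\bar R=\mathbb F_2[a_2,a_3,\dots]$. If $a_1z\in B$, then $\partial z=0$. The kernel of the reduction is therefore $\langle a_1^2\rangle\oplus a_1B$. Hence
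$$\mathcal H_*(\mathbb F_2)\cong\langle1,a_1,a_1^2\rangle\oplus\bar B.$$

The same tensor decomposition shows that the cycles of $\bar R$ are $\langle1,a_2\rangle\oplus\bar B$. The monomials of $\bar R$ of offset at most $77$ are
$$a_2^l\ (l\le7),\qquad a_2^la_3\ (l\le4),\qquad a_2^la_3^2\ (l\le2),\qquad a_2^la_4\ (l\le1).$$
Their offsets are distinct. The first and third families are cycles, and the other two are not. This gives the table. ∎

**Proposition 5.2.** *There is a class $\rho\in H^{s_0}_{44}(C)$, with $s_0\in\{106,108\}$, such that $h_1^2\rho\ne0$.*

*Proof.* By Lemma 5.1 and Corollary 4.2, $d$ is exact in offsets $43$ and $45$, but not in offset $44$. Choose a $d$-cycle $z\in H^{108}_{44}(Y)$ that is not a boundary.

Suppose first that $\kappa z\ne0$. Since $j\kappa z=0$, exactness and Lemma 4.3(1) give
$$\kappa z\in h_1H^{107}_{43}(C)=h_1^2H^{106}_{44}(C).$$
This provides $\rho$.

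Otherwise $z=j\rho$ for some $\rho\in H^{108}_{44}(C)$. Assume that $h_1^2\rho=0$. Then $h_1\rho=\kappa z'$ for some $z'\in H^{109}_{45}(Y)$, and $dz'=j(h_1\rho)=0$. Exactness of $d$ in offset $45$ puts $z'$ in the image of $j$. So $h_1\rho=\kappa z'=0$. Hence $\rho=\kappa z''$ for some $z''$, and $z=dz''$, a contradiction. ∎

**Proposition 5.3.** *For $s\ge22$, composition with $x$ is injective:*
$$H^s_{42}(C)\longrightarrow\operatorname{Ext}_A^{s,\,3s+105}(P_6/P_5,\ C).$$

*Proof.* The first three integers with six binary ones are $63$, $95$ and $111$. So the kernel $K$ of $x:P_6/P_5\to\Sigma^{63}\mathbb F_2$ lies in degree $95$ and in degrees at least $111$.

It suffices to prove that $\operatorname{Ext}_A^{s-1,\,3s+105}(K,C)=0$. Filter $K$ by degree. A basis element of degree $m$ contributes $H^{s-1}_{108-m}(C)$, and the submodule in degrees above $3s+105$ contributes nothing.

For $\epsilon<0$, Proposition 3.2(1) and (7) show that every element of $H^*_\epsilon(C)$ is divisible by $h_1$. For $\epsilon\le-3$, every element is therefore divisible by $h_1^3$, and so is zero. This handles $m\ge111$.

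For $m=95$ the offset is $13$. No monomial of $R$ has offset $13$, so $H^{s-1}_{13}(Y)=0$. Thus
$$H^{s-1}_{13}(C)=h_1H^{s-2}_{14}(C).$$
This vanishes by Lemma 4.3(2), because $\mathcal H_{14}(\mathbb F_2)=\mathcal H_{15}(\mathbb F_2)=0$. ∎

### A six-dimensional module

From now on, $M$ is the quotient of $\mathbb F_2[u]$ by the submodule spanned by $1$, the $u^{2^i}$, and the $u^m$ with $m\ge11$. It has basis
$$u^3,\ u^5,\ u^6,\ u^7,\ u^9,\ u^{10}.$$
Its two layers are joined by the relation $Sq^2u^7=Sq^4Sq^2u^3$ from (2).

Let $N=(\Phi^3M)^*$, with dual basis elements $e_m$ of offset $8m$. Since $Q_iu^m=m\,u^{m+2^{i+1}-1}$, formula (8) gives
$$De_6=a_1^2e_5+a_2^2e_3,\qquad De_{10}=a_1^2e_9+a_2^2e_7+a_3^2e_3,\tag{10}$$
and $De_m=0$ for odd $m$.

**Lemma 5.4.** $\mathcal H_{100}(N)=\mathcal H_{101}(N)=0$.

*Proof.* Consider the subcomplex $R\{e_3,e_5,e_7,e_9\}$ and the quotient $R\{e_6,e_{10}\}$. Each is a direct sum of shifted copies of $(R,a_1\partial)$. The coefficient of each $e_m$ must have the following offset.

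| total offset | $e_3$ | $e_5$ | $e_7$ | $e_9$ | $e_6$ | $e_{10}$ |
|---|---|---|---|---|---|---|
| 100 | 76 | 60 | 44 | 28 | 52 | 20 |
| 101 | 77 | 61 | 45 | 29 | 53 | 21 |

By Lemma 5.1, the quotient has no homology in these two total offsets. The homology of the subcomplex has basis
$$[a_2^2a_3^2]e_3,\ \ [a_2^4]e_7\quad\text{in offset }100,\qquad\qquad[a_2^7]e_3\quad\text{in offset }101.$$
By (10), the connecting homomorphism from offsets $102$ and $103$ satisfies
$$[a_3^2]e_6\mapsto[a_2^2a_3^2]e_3,\qquad[a_2^2]e_{10}\mapsto[a_2^4]e_7+[a_2^2a_3^2]e_3,\qquad[a_2^5]e_6\mapsto[a_2^7]e_3.$$
It is onto in both offsets, and the lemma follows. ∎

Since $u^7$ is indecomposable, $e_7$ is an $A$-linear map $\Phi^3M\to\Sigma^{56}\mathbb F_2$.

**Proposition 5.5.** *For $\rho$ as in Proposition 5.2, we have $(h_1\rho)\circ e_7=0$ in $\operatorname{Ext}_A(\Phi^3M,C)$.*

*Proof.* The class $\rho\circ e_7$ lies in $H^{s_0}_{100}(C\otimes N)$, and $s_0\ge106$. Apply Lemmas 5.4 and 4.3(2). ∎

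## 6. A periodicity operator on $S^7$

Let $L$ be the two-term complex $C\xrightarrow{\,iq\,}\Sigma^{-1}C$, in cochain degrees $0$ and $1$. It lies in a triangle
$$\mathbb F_2\xrightarrow{\ \iota\ }L\longrightarrow\Sigma^{-2}\mathbb F_2[-1]\xrightarrow{\ h_0^2\ }\mathbb F_2[1].$$
This gives an exact sequence
$$H^{s-2,t-2}(\mathbb F_2)\xrightarrow{h_0^2}H^{s,t}(\mathbb F_2)\to H^{s,t}(L)\to H^{s-1,t-2}(\mathbb F_2)\xrightarrow{h_0^2}H^{s+1,t}(\mathbb F_2).\tag{11}$$
By Lemma 2.2, the map $\iota\otimes1_C$ has a retraction $\mu:L\otimes C\to C$ in $D(A)$.

**Lemma 6.1.** *There is a class $c\in H^{4,12}(L)$ whose restriction to $E$ is $\iota v_1^4$. It is the stabilization of a morphism*
$$\tilde c:\Sigma^7\mathbb F_2\to\Sigma^{19}L[4]\quad\text{in }D^b(\mathcal U).$$

*Proof.* By (F1) and (11), $H^{4,t}(L)=0$ for $t\le4$. Change of rings gives
$$\operatorname{Ext}_{A(2)}(\mathbb F_2,L)=H\bigl((A/\!/A(2))^*\otimes L\bigr).$$
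The quotient $(A/\!/A(2))^*/\mathbb F_2$ lies in internal degrees at least $8$. Hence restriction
$$H^{4,12}(L)\to\operatorname{Ext}^{4,12}_{A(2)}(\mathbb F_2,L)$$
is onto. Let $c$ lift $\iota\varpi$.

Over $E$, the class $h_0$ vanishes. So
$$H^{4,12}(E;L)=H^{4,12}(E)\oplus H^{3,10}(E)=\langle\iota v_1^4\rangle.$$
Restricting further to the exterior algebra on $Q_1$ and using (F2), we find that $c|_E=\iota v_1^4$.

Now compare (11) with its unstable version on $S^7$. By the four lemma, $c$ desuspends provided that stabilization from $S^7$ is onto in bidegrees $(4,12)$ and $(3,10)$, and injective in bidegree $(5,12)$. By (F3), it suffices that $\Lambda/\Lambda(7)$ have no homology in bidegrees $(3,10)$ and $(4,12)$.

The first bidegree has basis $\lambda_7\lambda_0^2$. The second has basis $\lambda_8\lambda_0^3$ and $\lambda_7\lambda_1\lambda_0^2$. In $\Lambda/\Lambda(7)$, the differential satisfies
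$$\lambda_8\lambda_0^l\mapsto\lambda_7\lambda_0^{l+1},\qquad\lambda_7\lambda_2\lambda_0\mapsto\lambda_7\lambda_1\lambda_0^2.$$
So both homology groups vanish. ∎

Define
$$v=\mu\circ(c\otimes1_C):C\longrightarrow\Sigma^{12}C[4].$$

**Lemma 6.2.** *The map $v:H^s_\epsilon(C)\to H^{s+4}_\epsilon(C)$ is injective for $s\ge\epsilon+12$.*

*Proof.* Since $\mu$ is a retraction, $v$ restricts over $E$ to $v_1^4\otimes1_C$. By Proposition 3.2(2), $v\otimes1_{C'}$ therefore induces an isomorphism $H^s_\epsilon(Y)\to H^{s+4}_\epsilon(Y)$ for $s\ge\epsilon+2$.

Let $V$ be the fibre of $v$. Apply this isomorphism at $(s,\epsilon)$ and at $(s-1,\epsilon+3)$. It gives $H^s_\epsilon(V\otimes C')=0$ for $s\ge\epsilon+6$. In that range,
$$H^s_\epsilon(V)=h_1H^{s-1}_{\epsilon+1}(V).$$
For $s\ge\epsilon+12$ we can apply this equality four times. Since $h_1^4=0$, we obtain $H^s_\epsilon(V)=0$. ∎

## 7. Proof of the theorem

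**Step 1: a quotient of $P$.** Define $\pi:P\to\Sigma^7\Phi^3M$ by sending $u^{8l+7}$ to the class corresponding to $u^l$, and all other basis elements to zero.

This map is $A$-linear. Suppose that $\binom mi$ is odd and $8\nmid i$. The lowest nonzero binary digit of $i$ is then also a nonzero digit of $m$, so $m+i\not\equiv7\pmod8$. The remaining case follows from $\binom{8l+7}{8i}\equiv\binom li\pmod2$.

On $P$ we have
$$x=\Sigma^7e_7\circ\pi.\tag{12}$$

**Step 2: an unstable relation with coefficients in $C$.** Take $\rho$ from Proposition 5.2 and put $\sigma=h_1\rho$. It is a morphism
$$\sigma:\Sigma^{56}\mathbb F_2\to\Sigma^{56+t_1}C[s_1],\qquad s_1\in\{107,109\},\quad t_1=3s_1+43\le370.$$
Fix $k\ge53$ and put $n=7+8k$. Then $n\ge431>56+t_1$. By Lemma 2.1 and Proposition 5.5, $\sigma$ lifts to a morphism
$$\tilde\sigma:\Sigma^{n+56}\mathbb F_2\to\Sigma^{n+56+t_1}C[s_1]$$
satisfying
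$$\tilde\sigma\circ\Sigma^ne_7=0\quad\text{in }D^b(\mathcal U).\tag{13}$$

The complex $L'=\Sigma^4L$ consists of unstable modules, and $\tilde c$ maps $\Sigma^7\mathbb F_2$ to $\Sigma^{15}L'[4]$. Apply $\tilde c$ a total of $k$ times, each time to seven of the available suspension coordinates. This gives an unstable morphism
$$c_k:\Sigma^7\mathbb F_2\to\Sigma^nL'^{\otimes k}[4k]$$
whose stabilization is $c^{\otimes k}$.

By Lemma 2.1, $\mu$ lifts to an unstable morphism $L'\otimes\Sigma^rC\to\Sigma^{r+4}C$ for every $r\ge8$. Let $\mu_k$ be its $k$-fold iterate. Omitting homological shifts, define $\beta$ in $D^b(\mathcal U)$ as the composite
$$\Sigma^{63}\mathbb F_2\xrightarrow{c_k\otimes1}L'^{\otimes k}\otimes\Sigma^{n+56}\mathbb F_2\xrightarrow{1\otimes\tilde\sigma}L'^{\otimes k}\otimes\Sigma^{n+56+t_1}C\xrightarrow{\ \mu_k\ }\Sigma^{t_2}C.$$
Its homological degree is $s_2=s_1+4k$, and
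$$t_2=63+t_1+12k=3s_2+106.$$

Functoriality of the tensor product has two consequences. First, $\beta$ stabilizes to $v^k\sigma$. Second, by (13),
$$\beta\circ\Sigma^7e_7=\mu_k\circ\bigl(1\otimes(\tilde\sigma\circ\Sigma^ne_7)\bigr)\circ(c_k\otimes1_{\Phi^3M})=0.$$
Together with (12), this gives
$$\beta\circ x=0\quad\text{in }\operatorname{Ext}^{s_2}_{\mathcal U}(P,\Sigma^{t_2}C).\tag{14}$$

**Step 3: nonvanishing on the layer.** Let $\gamma\in\operatorname{Ext}_A(P_6/P_5,C)$ be the stabilization of $\beta\circ x$. Then
$$h_1\gamma=(v^kh_1^2\rho)\circ x.$$
The class $h_1^2\rho$ is nonzero, has offset $42$, and has homological degree at least $108$. By Lemma 6.2, $v^kh_1^2\rho\ne0$. Proposition 5.3 now gives
$$h_1\gamma\ne0.\tag{15}$$

**Step 4: trivial coefficients.** Since $h_1h_0=0$, there is a morphism $\bar\eta:C\to\Sigma^2\mathbb F_2[1]$ with $\bar\eta\,i=h_1$. By Lemma 2.1 it exists unstably on $\Sigma^{t_2}C$. Consider the two classes
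$$q\beta\in\operatorname{Ext}_{\mathcal U}^{s_2,\ t_2-1}(\Sigma^{63}\mathbb F_2),\qquad\bar\eta\beta\in\operatorname{Ext}_{\mathcal U}^{s_2+1,\ t_2+2}(\Sigma^{63}\mathbb F_2).$$
Both lie on the line $t=3s+105$. By (14), both pull back to zero on $P$.

At least one pulls back nontrivially to $P_6/P_5$. Otherwise, stabilizing gives $q\gamma=0$ and $\bar\eta\gamma=0$. The first equation implies that $\gamma=i\gamma'$ for some $\gamma'$. The second then says that $h_1\gamma'=0$. Hence $h_1\gamma=i(h_1\gamma')=0$, contradicting (15).

Let $b$ be one of the two classes whose pullback to $P_6/P_5$ is nonzero. Its homological degree $s$ lies between $4k+107$ and $4k+110$. With $m=k+27\ge80$, this is the range in the theorem.

**Step 5: dimensions.** The class $b\circ x$ is nonzero on $P/P_5$, because its restriction to $P_6/P_5$ is nonzero. It maps to zero on $P$. So in the exact sequence
$$\operatorname{Ext}^{s,t}_{\mathcal U}(P/P_5)\to\operatorname{Ext}^{s,t}_{\mathcal U}(P)\to\operatorname{Ext}^{s,t}_{\mathcal U}(P_5),$$
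the first map is not injective.

The module $P/P_n$ starts in degree $2^{n+1}-1$, so only finitely many layers contribute in internal degree $t$. All the groups involved are finite-dimensional. Therefore
$$\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P)<\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P/P_5)+\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P_5)\le\sum_n\dim\operatorname{Ext}^{s,t}_{\mathcal U}(P_n/P_{n-1}).$$
This proves the theorem. ∎

## References

[Ad] J. F. Adams, A periodicity theorem in homological algebra, *Proc. Cambridge Philos. Soc.* 62 (1966), 365–377.

[BC] A. K. Bousfield and E. B. Curtis, A spectral sequence for the homotopy of nice spaces, *Trans. Amer. Math. Soc.* 151 (1970), 457–479.

[B+] A. K. Bousfield, E. B. Curtis, D. M. Kan, D. G. Quillen, D. L. Rector and J. W. Schlesinger, The mod-$p$ lower central series and the Adams spectral sequence, *Topology* 5 (1966), 331–342.

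[BD] A. K. Bousfield and D. M. Davis, On the unstable Adams spectral sequence for $SO$ and $U$, and splittings of unstable Ext groups, *Bol. Soc. Mat. Mexicana* (2) 37 (1992), 41–53.

[D] D. M. Davis, Some quotients of the Steenrod algebra, *Proc. Amer. Math. Soc.* 83 (1981), 616–618.

[DM] D. M. Davis and M. Mahowald, $v_1$-periodic Ext over the Steenrod algebra, *Trans. Amer. Math. Soc.* 309 (1988), 503–516.

[E] D. K. Eisen, *Localized Ext groups over the Steenrod algebra*, Ph.D. thesis, Princeton University.

[L] K. Lesh, A conjecture on the unstable Adams spectral sequences for $SO$ and $U$, *Fund. Math.* 174 (2002), 49–78.

[M] M. Mahowald, The order of the image of the $J$-homomorphism, *Bull. Amer. Math. Soc.* 76 (1970), 1310–1313.

[MP] W. S. Massey and F. P. Peterson, *The mod 2 cohomology structure of certain fibre spaces*, Mem. Amer. Math. Soc. 74 (1967).

[Mi] J. Milnor, The Steenrod algebra and its dual, *Ann. of Math.* 67 (1958), 150–171.

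[Pal] J. H. Palmieri, Quillen stratification for the Steenrod algebra, *Ann. of Math.* 149 (1999), 421–449.

[Pan] L. Panchev, On the $v_1$ periodicity of the Moore space, arXiv:1902.06902.

[PW] D. J. Pengelley and F. Williams, Global structure of the mod two symmetric algebra, $H^*(BO;\mathbb F_2)$, over the Steenrod algebra, *Algebr. Geom. Topol.* 3 (2003), 1119–1138.
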